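\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[subsection]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Relative Segal theorem for holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective rationally connected complex variety and let $L\subset X$ be any compact smooth totally real submanifold of half dimension, for instance a Lagrangian. We prove that the space of based regular holomorphic discs in $X$ with boundary on $L$, stabilized by gluing in very free rational curves, is weakly equivalent to the relative double loop space $\Omega^2(X,L)$. This answers the stability question of Cohen, Jones and Segal in the presence of a boundary condition. We also show that a finite dimensional family of loops in $L$ is a uniform limit of boundaries of families of holomorphic discs if and only if it is null-homotopic in $\Omega X$.
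\end{abstract}

\section{Introduction}

We determine the homotopy type, after stabilization, of spaces of holomorphic discs with a totally real boundary condition. Let $X$ be a smooth projective rationally connected variety of complex dimension $n\geq1$, let $L\subset X$ be a closed smooth totally real submanifold of real dimension $n$, and let $x_0\in L$. The based regular holomorphic discs with boundary on $L$ form a subspace $\cH$ of the relative loop space $\Omega^2(X,L)$. Gluing in very free rational curves near the base point gives self-maps of $\cH$, with mapping telescope $\cH_\infty$. Our main result, Theorem \ref{main}, is a weak equivalence
$$\cH_\infty\simeq\Omega^2(X,L).$$

In \cite{Se79} Segal proved that based rational maps $\PP^1\to\PP^n$ approximate $\Omega^2\PP^n$ as the degree grows. This was extended to many targets with large symmetry groups, see for example \cite{Gu95,BHM01}. In \cite{CJS00} Cohen, Jones and Segal asked for which targets the stabilized space of holomorphic spheres is equivalent to $\Omega^2X$. The recent preprint \cite{St26} proves that this holds for every smooth projective rationally connected variety, at a very general base point.

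Much less is known about the same question with a boundary condition, although discs are the basic objects of Lagrangian Floer theory and of nonlinear Riemann--Hilbert problems. The results we know concern real loci of special varieties, chiefly projective spaces \cite{Se79,GKY99,Mo01}. There a disc doubles to a real rational curve and can be described by polynomials. For real loci there are also approximation theorems for a single loop. These were proved for rational varieties in \cite{BK99}, for further classes in \cite{BW21}, and for all rationally connected varieties by Wu \cite{Wu26}. For a general $L$ there is no doubling, and the space of discs has no evident algebraic description. It can also be very poor: Alexander \cite{Al99} found a totally real torus in $\CC^2$ that bounds no nonconstant holomorphic disc in $\CC^2$. To our knowledge the stable homotopy type of the space of discs has not been determined for general $L$, even when $X=\PP^2$.

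Our theorem needs no symmetry, real analyticity or genericity of $L$, and the base point is arbitrary. It implies, for example, that for every totally real $n$-torus in $\PP^n$ each component of $\cH_\infty$ is equivalent to $\Omega^2S^{2n+1}$. It also comes with an approximation theorem for families of boundary loops, Corollary \ref{loops}. Like the question of Cohen, Jones and Segal, the theorem is about the limit, and we obtain no range of stability in a fixed homotopy class. An example in 4.3 shows that a large Maslov index alone cannot give such a range.

The proof cancels $\bar\partial u$, for a smooth disc $u$, by a dense array of small spheres. This idea goes back to Taubes \cite{Ta89} and Donaldson \cite{Do93}, and Gournay \cite{Go12} used it to prove a Runge theorem for closed curves. Recent related work on rationally connected targets includes \cite{DGX26,HW26,St26,Wu26}. We use no result from these papers. Two devices handle the boundary and the parameters. First, the array of spheres is replaced by a bounded source term, whose oscillation is absorbed by a correction vanishing near the boundary. What remains is a small perturbation of one fixed boundary value problem. Second, spheres are chosen only locally in the parameter. Where a sphere is not needed, it is shrunk to a node and moved to the base point along a route of its own.

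Section 2 collects facts on discs and rational curves, and shows that very free curves can be transported along paths. Section 3 treats nodal discs and defines the stabilization. The main results are in section 4. A reader who knows gluing theory needs only Lemma \ref{transport} and the notation of 3.1 before turning to section 4.

\section{Holomorphic discs and rational curves}

We fix $X$, $L$ and $x_0$ as in the introduction, and a number $q>2$. The closed unit disc is denoted by $D$, and $(P,Q)$ is always a finite CW pair. In 2.1 we define the spaces of discs. In 2.2 we write the Cauchy--Riemann equation in a semilinear form. In 2.3 we study very free curves.

\subsection{Holomorphic discs}

\begin{defin}
The \textit{relative double loop space} $\cC=\Omega^2(X,L)$ is the space of continuous maps $(D,\partial D,1)\to(X,L,x_0)$, with the uniform topology.
\end{defin}

For smooth $u\in\cC$ let $W_u$ be the space of $W^{1,q}$ sections of $u^*TX$ that are tangent to $L$ along $\partial D$ and vanish at $1$.

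\begin{defin}
A \textit{holomorphic disc} is a smooth $u\in\cC$ that is holomorphic in the interior. It is \textit{regular} if the Dolbeault operator $\bar\partial_u:W_u\to L^q(\Lambda^{0,1}\otimes u^*TX)$ is onto. We denote by $\cH\subset\cC$ the subspace of regular holomorphic discs.
\end{defin}

We use the following facts from \cite[Thms. C.1.10, B.4.1, B.4.2]{MS12}.
\begin{enumerate}[(a)]
\item A linear Cauchy--Riemann operator on $D$ with a smooth totally real boundary condition is Fredholm from $W^{1,q}$ to $L^q$.
\item A holomorphic map of class $W^{1,q}$ with boundary on $L$ is smooth. A $W^{1,q}$-bounded sequence of such maps has a subsequence that converges in $C^\infty$. Both statements are local on the domain.
\end{enumerate}
Uniform convergence of such maps implies $C^\infty$ convergence. Indeed, if the derivatives were unbounded, rescaling and (b) would produce a nonconstant limit, which equicontinuity forbids.

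\begin{lema}\label{reg}
Let $u$ be a holomorphic disc and $U$ a nonempty open subset of the interior of $D$. If the image of $\bar\partial_u$ contains every $L^q$ form supported in $U$, then $u$ is regular.
\end{lema}

\textbf{Proof:} The image is closed by (a). A functional that annihilates it is given, in the interior, by a holomorphic section of $K_D\otimes u^*T^*X$. This section vanishes on $U$, so it is zero.$\blacksquare$

\subsection{Charts and the implicit function theorem}

\begin{lema}
For a suitable Hermitian metric on $X$ there is a smooth family of holomorphic embeddings $\Phi_x$, $x\in X$, of the ball of radius $4$ in $T_xX$ into $X$, with $\Phi_x(0)=x$ and $d\Phi_x(0)=\mathrm{id}$.
\end{lema}

\textbf{Proof:} Take finitely many holomorphic charts $\phi_a$ and a subordinate partition of unity $\rho_a$. For $y$ near $x$ the map $y\mapsto\sum_a\rho_a(x)\,d\phi_a(x)^{-1}(\phi_a(y)-\phi_a(x))$ is holomorphic and has derivative the identity at $x$. Let $\Phi_x$ be its inverse, and multiply the metric by a large constant.$\blacksquare$

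Let $u$ be a smooth map from a Riemann surface to $X$, and trivialize $u^*TX$ smoothly over a chart with coordinate $z$. If $v(z)=\Phi_{u(z)}(\xi(z))$, the chain rule gives
\begin{equation}\label{semilinear}
\partial_{\bar z}v=d\Phi_{u(z)}(\xi)\big(\partial_{\bar z}\xi+F(z,\xi)\big).
\end{equation}
Here $F$ is smooth, it is holomorphic in $\xi$, and $F(z,0)=\partial_{\bar z}u$. No derivative of $\xi$ occurs in the nonlinear term.

In the next lemma a continuous family of $C^1$ maps means that the maps and their derivatives are jointly continuous in the parameter and the variable.

\begin{lema}\label{ift}
Let $Y_p$, $p\in P$, be a Banach bundle and $Z$ a Banach space. Let $\mathcal F_p$ be a continuous family of $C^1$ maps from a ball in $Y_p$ to $Z$, with $\mathcal F_p(0)=0$ and $d\mathcal F_p(0)$ a surjective Fredholm operator. For every small $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $\mathcal E_p$ is a continuous family of $C^1$ maps on the $\epsilon$-ball, of $C^1$ norm at most $\epsilon'$, then $\mathcal F_p=\mathcal E_p$ has a solution $y_p$ in that ball such that:
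\begin{enumerate}[i)]
\item $y_p$ is continuous in $p$, and $y_p=0$ whenever $\mathcal E_p(0)=0$;
\item $d(\mathcal F_p-\mathcal E_p)(y_p)$ is onto.
\end{enumerate}
\end{lema}

\textbf{Proof:} A partition of unity gives right inverses $R_p$ of $d\mathcal F_p(0)$ that are continuous in $p$. The map $z\mapsto z-(\mathcal F_p-\mathcal E_p)(R_pz)$ has derivative of norm at most $1/2$ on a small ball that is independent of $p$, and it preserves this ball if $\epsilon'$ is small. Apply $R_p$ to its fixed point.$\blacksquare$

\subsection{Very free curves}

\begin{defin}
A holomorphic map $g:\PP^1\to X$ is \textit{very free} if $g^*TX$ is ample, or equivalently if $H^1(g^*TX(-2))=0$. We denote by $\cR$ the complex manifold of very free curves, by $\cR_x$ the set of those with $g(0)=x$, and by $\cR'$ the set of those with $g'(0)=0$.
\end{defin}

Every $\cR_x$ is nonempty \cite[Thm. IV.3.9]{Ko96}. Precomposition with a nonconstant map $\PP^1\to\PP^1$ preserves very freeness. The vanishing of $H^1$ shows that evaluation at two distinct points, and evaluation of the $1$-jet at $0$, are submersions on $\cR$. So $g\mapsto g(0)$ is a submersion both on $\cR$ and on $\cR'$.

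Let $g_t$ be a compact family in $\cR$ or in $\cR'$. Lifting short geodesics horizontally gives a number $d>0$ and curves $g_t[x]$ in the same space, continuous in $(t,x)$ and defined for $\mathrm{dist}(x,g_t(0))\le d$, such that
\begin{equation}\label{section}
g_t[x](0)=x,\qquad g_t[g_t(0)]=g_t.
\end{equation}

Evaluation is not proper, so a given curve need not extend along a given path. The following lemma says that some curve does. Chains of rational curves are used for a related purpose in \cite{Ko03}.

\begin{lema}\label{transport}
For every path $\gamma:[0,1]\to X$ there are a path $g_t$ in $\cR'$ and a continuous nondecreasing surjection $\theta:[0,1]\to[0,1]$ with $g_t(0)=\gamma(\theta(t))$.
\end{lema}

\textbf{Proof:} Let $\mathcal T$ be the open substack of nonconstant genus zero stable maps $f:C\to X$, with one marked point $c$, whose nonconstant components are very free. See \cite{FP97} for stable maps. We have $H^1(C,f^*TX(-c))=0$. Hence $\mathcal T$ has orbifold charts $U\times V$, with $U\subset X$ and $V$ a polydisc, in which evaluation at $c$ is the projection to $U$. In these charts the reducible curves form $U\times Z$, where $Z$ is a union of coordinate hyperplanes.

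It is enough to lift some $\gamma\circ\theta$ to $\mathcal T$. Indeed, we can then move the lift off the sets $U\times Z$, chart by chart, by changing only the $V$ coordinate. We parametrize the resulting irreducible curves so that $c=0$, and precompose them with $\omega\mapsto\omega^2$.

Let $x\in X$ and $h\in\cR_x$. For $a$ near $x$ the very free curve $h[a](\omega^2-1)$ sends both $-1$ and $1$ to $a$. Since evaluation at $\pm1$ is a submersion, there are a neighbourhood $B$ of $x$ and a continuous family $k_{a,b}\in\cR$, for $a,b\in B$, with
$$k_{a,b}(-1)=a,\qquad k_{a,b}(1)=b,\qquad k_{a,a}(\omega)=h[a](\omega^2-1).$$
Choose $0=t_0<\dots<t_l=1$ and such neighbourhoods $B_1,\dots,B_l$, with families $k^1,\dots,k^l$, so that $\gamma([t_{i-1},t_{i+1}])\subset B_i$. Here $t_{l+1}=1$.

Given points $y_0,\dots,y_l$ with $y_{i-1},y_i\in B_i$, join the curves $k^i_{y_{i-1},y_i}$ in a chain, by identifying the point $1$ of each with the point $-1$ of the next. The chain has junctions numbered $0,\dots,l$, where $0$ and $l$ are its free ends. We can place the marked point at any junction, inserting a constant component if the junction is a node.

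Start with $y_i=\gamma(t_i)$ and the marked point at junction $0$. For $j=1,\dots,l$ in turn perform two moves.
\begin{enumerate}[1.]
\item With the marked point at junction $j-1$, move $y_{j-1}$ along $\gamma$ from $\gamma(t_{j-1})$ to $\gamma(t_j)$. This path lies in $B_j$, and also in $B_{j-1}$ if $j>1$.
\item Now the $j$-th curve has the form $h(\omega^2-1)$ with $h(0)=\gamma(t_j)$. Deform it through $h(\omega^2-s^2)$, with its two junctions at $\mp s$, and let $s\to0$. In the limit the marked point and the rest of the chain are attached to $h(\omega^2)$ at $0$, possibly through a constant subtree. The limits for the marked point at junctions $j-1$ and $j$ differ only in the shape of this subtree. The shapes form a space $\overline M_{0,r}$ with $r\le4$, which is connected. So we can move the marked point to junction $j$ without changing its image.
\end{enumerate}
The concatenation of these moves is the required lift.$\blacksquare$

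\section{Nodal discs and stabilization}

In 3.1 we describe holomorphic functions on a neck by a pair of functions on discs. In 3.2 we deduce the gluing theorem that we need. Arguments of this kind are standard in the integrable case, see \cite{RRS08}. In 3.3 we define the stabilization.

\subsection{Necks}

For $0\le\tau\le1/8$ let
$$A_\tau=\{(\zeta,\nu)\in D\times D\ |\ \zeta\nu=\tau\}.$$
Fix a smooth function $\chi:\CC\to[0,1]$ that is $0$ on $|\zeta|\le1/2$ and $1$ on $|\zeta|\ge3/4$. Note that $\chi(\zeta)\chi(\nu)=0$ on $A_\tau$. For a continuous function $f:D\to\CC^n$ put
$$f^+(\zeta)=\frac1{2\pi i}\oint_{|t|=1/2}f(t)\Big(\frac1{t-\zeta}-\frac1t\Big)dt,\qquad|\zeta|<1/2.$$
If $f$ is holomorphic on $|\zeta|<1/2$, then $f^+=f-f(0)$.

\begin{defin}
For continuous $f,k:D\to\CC^n$ with $f(0)=k(0)=b$, define a function on $A_\tau$ by
$$(f*_\tau k)(\zeta,\nu)=b+(1-\chi(\nu))(f(\zeta)-b)+(1-\chi(\zeta))(k(\nu)-b).$$
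\end{defin}

This function equals $f$ near $|\zeta|=1$ and $k$ near $|\nu|=1$. For $\tau=0$ it is the union of $f$ and $k$. If $|f|,|k|\le1$ then $|f*_\tau k|\le3$, so it stays in the domain of a chart $\Phi_x$.

\begin{lema}\label{neck}
The operation $*_\tau$ is a bijection from the $W^{1,q}$ solutions of
\begin{equation}\label{neckeq}
\partial_{\bar\zeta}f=\partial_{\bar\zeta}\chi\cdot k^+(\tau/\zeta),\qquad
\partial_{\bar\nu}k=\partial_{\bar\nu}\chi\cdot f^+(\tau/\nu),\qquad f(0)=k(0)
\end{equation}
to the holomorphic functions on $A_\tau$ that are of class $W^{1,q}$ up to the two ends.
\end{lema}

\textbf{Proof:} By Laurent expansion, a holomorphic function on $A_\tau$ is uniquely of the form $b+h(\zeta)+l(\nu)$, where $h,l$ are holomorphic on the disc and vanish at $0$. The pair
$$f=b+h(\zeta)+\chi(\zeta)\,l(\tau/\zeta),\qquad k=b+l(\nu)+\chi(\nu)\,h(\tau/\nu)$$
solves (\ref{neckeq}), and $\chi(\zeta)\chi(\nu)=0$ gives $f*_\tau k=b+h+l$. Conversely, every solution has this form, with $h=f-f(0)-\chi\,k^+(\tau/\zeta)$ and $l=k-k(0)-\chi\,f^+(\tau/\nu)$.$\blacksquare$

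\subsection{Nodal discs}

Let $\Lambda_N$ be the space of pairs $(c,\lambda)$, where $c_1,\dots,c_N$ are distinct interior points of $D$ and $\lambda\in[0,\infty)^N$. Define a curve $C(c,\lambda)\subset D\times(\PP^1)^N$ by the equations
$$(z-c_i)\,\omega_i=\lambda_i,\qquad i=1,\dots,N,$$
read in homogeneous coordinates. Its main component projects isomorphically to $D$. For each $i$ with $\lambda_i=0$ it also has a sphere with coordinate $\omega_i$, whose point $0$ is attached at $c_i$.

\begin{defin}
Let $\cC_N$ be the space of triples $(c,\lambda,w)$, where $w:C(c,\lambda)\to X$ is continuous and its restriction to the main component lies in $\cC$. It is topologized by the parameters and the Hausdorff distance between graphs. Let $\cH_N\subset\cC_N$ be the subspace on which the main component lies in $\cH$ and all spheres lie in $\cR$.
\end{defin}

Given small radii $r$ and $\rho$, the coordinates
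\begin{equation}\label{coords}
\zeta=(z-c_i)/r,\qquad\nu=\omega_i/\rho,\qquad\tau=\lambda_i/(r\rho)
\end{equation}
identify a part of $C(c,\lambda)$ with $A_\tau$. Suppose that $v:D\to X$ and $G:\PP^1\to X$ satisfy $v(c_i)=G(0)$, and that they map $|\zeta|\le1$ and $|\nu|\le1$ into the unit ball of a chart $\Phi_x$. We \textit{glue} them by using $*_\tau$ in that chart on the neck, and $v$ and $G$ elsewhere.

A map $E\to B$ is a \textit{microfibration} (see \cite{We05}) if, for every $(P,Q)$ and every homotopy $P\times[0,1]\to B$, a lift on $P\times\{0\}\cup Q\times[0,1]$ extends over $P\times[0,\epsilon]$ for some $\epsilon>0$. A map that is locally on $E$ the projection of a product is a microfibration, as one sees by subdividing $P$.

\begin{prop}\label{gluing}
The projections $\cC_N\to\Lambda_N$ and $\cH_N\to\Lambda_N$ are microfibrations.
\end{prop}

\textbf{Proof:} The curves over $P\times[0,1]$ form a compact metric space, and $L$ and $X$ are absolute neighbourhood retracts. So a map given over $P\times\{0\}\cup Q\times[0,1]$ extends to a neighbourhood, first along the boundary circles, keeping the base point, and then along the curves. This proves the first claim.

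We show that $\cH_N\to\Lambda_N$ is locally a product. Fix $(c,\lambda,w)\in\cH_N$, with main component $w_0$ and spheres $w_i$, $i\in I$. The parameters with $i\notin I$ play no role. For $i\in I$ choose the radii so small that the necks are disjoint and $w$ maps the $i$-th neck close to the centre of the chart $\Phi_{w_i(0)}$.

By Lemma \ref{neck}, holomorphic maps near $w$ on nearby curves correspond to tuples $(v,(G_i)_{i\in I})$ of $W^{1,q}$ maps near $(w_0,(w_i))$ with the following properties. The map $v$ lies in $\cC$, the equations (\ref{neckeq}) hold in the charts, and all the maps are holomorphic elsewhere. By 2.1 this correspondence is a local homeomorphism. The equations form a family of $C^1$ maps that is continuous in $(c,\lambda)$, because the terms involving the parameters use only values of H\"older continuous functions.

At the given point the linearization consists of $\bar\partial_{w_0}$, the operators $\bar\partial_{w_i}$, and the differences of the values at the nodes. It is Fredholm. It is onto because $w_0$ is regular and $H^1(w_i^*TX(-1))=0$. So the implicit function theorem shows that the solutions form a product near the given point.

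It remains to see that nearby solutions $w'$ lie in $\cH_N$. Very freeness is an open condition. For regularity, let $\vartheta$ be a form supported in an open set $U\subset D$ away from the necks. The linearization is still onto at $w'$, so we can solve the equations with an added term $t\vartheta$, differentiably in $t$. Glue these solutions and differentiate at $t=0$. This shows that $\vartheta$ is in the image of the Dolbeault operator of the main component of $w'$, and Lemma \ref{reg} applies.$\blacksquare$

\subsection{Stabilization}

Let $y:(P,Q)\to(\cC_N,\cH_N)$. By Proposition \ref{gluing} the homotopy $\lambda+(t,\dots,t)$ lifts for a short time, first over $Q$ in $\cH_N$ and then over $P$ in $\cC_N$. For $t>0$ all the curves are discs. Forgetting the parameters gives a map $(P,Q)\to(\cC,\cH)$, which we call a \textit{smoothing} of $y$.

The same argument applied to $P\times[0,1]$, relative to its ends, shows that the homotopy class of the smoothing depends only on the homotopy class of $y$. It also shows that the parts of $\cC_N$ and $\cH_N$ where all $\lambda_i>0$ are weakly equivalent to $\cC_N$ and $\cH_N$. If $y(P)\subset\cH_N$, then the smoothing can be taken in $\cH$.

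\begin{defin}
Let $u:(P,Q)\to(\cC,\cH)$ and $\mathbf g=(g_1,\dots,g_N)\in\cR_{x_0}^N$. Take a convex neighbourhood of $1$ in $D$ that every $u_p$ maps into the domain of every section $x\mapsto g_i[x]$ of (\ref{section}). Choose distinct interior points $c_i$ in this neighbourhood. Attaching $g_i[u_p(c_i)]$ to $u_p$ at $c_i$ gives a map
$$u\vee\mathbf g:(P,Q)\to(\cC_N,\cH_N),$$
with $\lambda=0$. We denote the homotopy class of its smoothing by $u\#\mathbf g$.
\end{defin}

\begin{lema}\label{stab}
The class $u\#\mathbf g$ depends only on the class of $u$ and on the path components of the $g_i$ in $\cR_{x_0}$. It does not depend on their order, and $(u\#\mathbf g)\#g=u\#(\mathbf g,g)$.

After replacing $(\cC,\cH)$ by a weakly equivalent CW pair, $u\mapsto u\#g$ is induced by a self-map $\sigma_g$ of the pair, and $\sigma_g$ is a weak equivalence on $\cC$.
\end{lema}

\textbf{Proof:} Configurations of points in a convex region form a connected space. The sections (\ref{section}) exist along paths in $\cR_{x_0}$, and their germs are unique up to homotopy. This gives the independence statements.

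For the formula, smooth the first $N$ nodes of $u\vee(\mathbf g,g)$ while keeping the last sphere attached by means of $g[\cdot]$. This is possible when $c_{N+1}$ is close enough to $1$. It gives a homotopy to $(u\#\mathbf g)\vee g$, with $N$ additional parameters that play no role.

Finally consider the pairs $(u,t)\in\cC\times(0,1)$ such that $u([1-t,1])$ lies in the interior of the domain of $g[\cdot]$. They form an open set whose fibres over $\cC$ are nonempty intervals. So it is homotopy equivalent to $\cC$, and its part over $\cH$ is homotopy equivalent to $\cH$. Attaching $g[u(1-t)]$ at $1-t$ maps this pair to $(\cC_1,\cH_1)$, and smoothing defines $\sigma_g$. On $\cC$ this map is homotopic to loop multiplication by the image of $[g]\in\pi_2(X)$ in $\pi_2(X,L)$.$\blacksquare$

The manifold $\cR_{x_0}$ has countably many components. Fix a sequence $g_1,g_2,\dots$ that visits each of them infinitely often.

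\begin{defin}
The \textit{stabilized spaces} $\cH_\infty\subset\cC_\infty$ are the mapping telescopes of $\sigma_{g_1},\sigma_{g_2},\dots$ on $\cH$ and on $\cC$.
\end{defin}

By Lemma \ref{stab} the inclusion of the first stage $\cC\to\cC_\infty$ is a weak equivalence.

\section{Relative Segal theorem}

In 4.1 we deform a very free curve so that it solves a prescribed equation and has a prescribed $1$-jet. In 4.2 we use many such curves to make a family of discs holomorphic. The main theorem and its corollaries are deduced in 4.3.

\subsection{Spheres with a prescribed jet}

\begin{lema}\label{sphere}
Let $\mathcal K\subset\cR'$ be compact. There are $\rho>0$ and $0<\epsilon_0<1/2$ with the following property. Let $h\in\mathcal K$, $x=h(0)$ and $\nu=\omega/\rho$. Let $b,a\in T_xX$, and let $s$ be a continuous $T_xX$-valued function of $\nu$ supported in $1/2\le|\nu|\le3/4$. If $|b|$, $|a|$ and $\|s\|_\infty$ are less than $\epsilon_0$, there is a $W^{1,q}$ map
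$$G=G(h;b,a,s):\PP^1\to X$$
such that:
\begin{enumerate}[i)]
\item $G$ is holomorphic on $|\nu|>3/4$;
\item on $|\nu|\le1$ the function $k=\Phi_x^{-1}\circ G$ is defined and satisfies
$$|k|\le1,\qquad\partial_{\bar\nu}k=s,\qquad k(0)=b,\qquad k'(0)=a;$$
\item $G$ is continuous in all the data and holomorphic in $(b,a,s)$;
\item $G(h;0,0,0)=h$, and $G$ is very free when $s=0$.
\end{enumerate}
\end{lema}

\textbf{Proof:} Choose $\rho$ so that $|\Phi_x^{-1}\circ h|\le1/2$ on $|\nu|\le1$ for all $h\in\mathcal K$. Write $G=\Phi_h(\eta)$, with $\eta$ a small $W^{1,q}$ section of $h^*TX$. Express $k(0)$ and $k'(0)$ as Cauchy integrals over $|\nu|=1/4$. By (\ref{semilinear}), conditions i) and ii) become equations that are holomorphic in $(\eta,b,a,s)$. They hold at the origin because $h'(0)=0$.

The linearization in $\eta$ is onto. Indeed $\bar\partial_h$ is onto, and holomorphic sections of $h^*TX$ realize every $1$-jet at $0$, since $H^1(h^*TX(-2))=0$. Choose complex linear right inverses that are continuous in $h$, and apply the holomorphic implicit function theorem on their images. Compactness of $\mathcal K$ gives a uniform $\epsilon_0$, and very freeness is an open condition.$\blacksquare$

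\subsection{Approximation theorem}

\begin{teor}\label{approx}
For every $u:(P,Q)\to(\cC,\cH)$ there are $N\ge0$, a tuple $\mathbf g\in\cR_{x_0}^N$ and a map $w:P\to\cH_N$ that is homotopic to $u\vee\mathbf g$ as a map of pairs $(P,Q)\to(\cC_N,\cH_N)$.

If $Q=\emptyset$, the boundary values of $w$ can be taken uniformly as close as we wish to those of $u$.
\end{teor}

\textbf{Proof:} The construction depends on a cutoff function $\beta$ and a mesh $\delta$. They are chosen last, in that order.

\medskip
\textit{Step 1: smooth families.} After a homotopy relative to $Q$, we may assume that $p\mapsto u_p$ is continuous in the $C^\infty$ topology and that $u_p\in\cH$ on a closed neighbourhood $Q'$ of $Q$. If $Q=\emptyset$, we take $Q'=\emptyset$ and the homotopy can be uniformly small. Let $P'$ be the closure of $P\setminus Q'$. It is disjoint from $Q$.

Trivialize $u_p^*TX$ by unitary parallel transport along the segments from $1$. Let $F_p$ be the function in (\ref{semilinear}), and put $\alpha_p=F_p(\cdot,0)$. Then $\alpha_p=0$ for $p\in Q'$.

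Choose a Riemannian metric for which $L$ is totally geodesic. For small $\eta\in W_{u_p}$ put
$$\Theta_p(\eta)=\Phi_{u_p}^{-1}(\exp_{u_p}\eta)\in W^{1,q}(D,\CC^n).$$
The map $\Theta_p$ is smooth, $\Theta_p(0)=0$, and its derivative at $0$ is the inclusion. If $\xi=\Theta_p(\eta)$ on $\partial D$, then $\Phi_{u_p}(\xi)$ lies in $\cC$.

\medskip
\textit{Step 2: local families of spheres.} For $(p_*,z_*)\in P'\times D$ apply Lemma \ref{transport} to the path $\gamma(s)=u_{p_*}(1+s(z_*-1))$. We get $g_t$ and $\theta$, and the sections $g_t[x]\in\cR'$ of (\ref{section}). By continuity there are open neighbourhoods $V$ of $p_*$ and $O$ of $z_*$, with $V\cap Q=\emptyset$, and a number $d_0>0$, such that $g_t[u_p(z')]$ is defined in both of the following cases:
\begin{enumerate}[(A)]
\item $p\in V$ and $|z'-(1+\theta(t)(z-1))|<d_0$ for some $z\in O$;
\item $p\in P$, $t=0$ and $|z'-1|<d_0$.
\end{enumerate}
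Choose also an open neighbourhood $V'$ of $p_*$ whose closure lies in $V$.

Finitely many sets $V'_j\times O_j$, $j=1,\dots,m$, cover $P'\times D$. We write $g^j_t$, $\theta_j$ and $V_j$ for the corresponding data, and take one $d_0$ that works for all $j$. Choose continuous functions
$$\psi_j:P\times D\to[0,1],\qquad t_j:P\to[0,2],$$
such that $\psi_j$ is supported in $V'_j\times O_j$, the sum $\psi=\sum_j\psi_j$ equals $1$ on $P'\times D$, and $t_j$ is supported in $V_j$ and equals $2$ on $V'_j$. Note that $\psi\alpha_p=\alpha_p$ for all $p$.

The curves $g^j_t[x]$ form a compact set $\mathcal K\subset\cR'$. Let $\rho$ and $\epsilon_0$ be given by Lemma \ref{sphere}.

\medskip
\textit{Step 3: the unperturbed equation.} The operators $\partial_{\bar z}+\partial_\xi F_p(\cdot,0):W_{u_p}\to L^q$ are Fredholm. As $P$ is compact, there is a finite dimensional real space $E$ of smooth functions $D\to\CC^n$ that surjects onto all their cokernels. For $(\eta,e)\in W_{u_p}\oplus E$ put
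$$\mathcal F_p(\eta,e)=\partial_{\bar z}\Theta_p(\eta)+F_p(\cdot,\Theta_p(\eta))-\psi\,(\alpha_p+e).$$
Then $\mathcal F_p(0,0)=0$. The derivative at the origin is onto: for $p\in P'$ because $\psi=1$, and for $p\in Q'$ because $u_p$ is regular.

Fix $\epsilon$ and $\epsilon'$ as in Lemma \ref{ift}, with $\epsilon$ so small that $\|\Theta_p(\eta)\|_\infty<\epsilon_0/4$ and $\|e\|_\infty\le1$ on the $\epsilon$-ball. Fix $K>0$ with
\begin{equation}\label{K}
\frac{25m}{\pi K}\Big(1+\sup_p\|\alpha_p\|_\infty\Big)<\frac{\epsilon_0}2.
\end{equation}
Choose a smooth function $\beta:D\to[0,1]$, compactly supported in the interior, such that
\begin{equation}\label{beta}
(\eta,e)\mapsto(\beta-1)\psi\,(\alpha_p+e)\in L^q\quad\text{has $C^1$ norm at most }\epsilon'/2
\end{equation}
on the $\epsilon$-ball, for all $p$. This holds once $\beta=1$ off a set of small measure. Choose also a smooth $\tilde\beta$, compactly supported in the interior, that equals $1$ near the support of $\beta$.

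\medskip
\textit{Step 4: positions of the spheres.} Let $\delta>0$ be small and $r=\delta/5$. Take a translate of the lattice $\delta\mathbb Z[\sqrt{-1}]$ such that no line through two of its points contains $1$. Colour its columns cyclically by $1,\dots,m$. Keep those points of colour $j$ that lie in $O_j\cap\operatorname{supp}\beta$. Call the points kept $z_1,\dots,z_N$, and write $j(i)$ for the colour of $z_i$. Let $B_i$ be the closed disc of radius $r$ about $z_i$.

There are paths $\ell_i:[0,1]\to\operatorname{int}D$ with pairwise disjoint images such that
$$\ell_i(1)=z_i,\qquad|\ell_i(s)-(1+s(z_i-1))|<d_0,\qquad\ell_i\text{ misses }B_{i'}\text{ for }i'\ne i.$$
To find them, begin with the segments $1+\max(s,s_0)(z_i-1)$ for a small $s_0>0$. They are disjoint, so each misses tiny closed discs about the other points $z_{i'}$. Then apply a homeomorphism of $D$ that fixes the $z_i$, expands the tiny discs onto the $B_i$, and is supported in the disjoint discs of radius $2r$. It moves points by at most $4r$.

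For $p\in P$ put $j=j(i)$ and $t=\min(t_j(p),1)$, and define
$$c_i(p)=\ell_i(\theta_j(t)),\qquad h_i(p)=g^j_t[u_p(c_i(p))],\qquad\tau_i(p)=Kr\max(t_j(p)-1,0).$$
By (A) and (B) the curve $h_i(p)\in\mathcal K$ is defined for every $p$. If $\tau_i(p)>0$ then $c_i(p)=z_i$. If $p\in V'_j$ then $\tau_i(p)=Kr$. We take $\mathbf g=(g_0^{j(1)},\dots,g_0^{j(N)})$, and form $u\vee\mathbf g$ using the points $\ell_i(0)$.

\medskip
\textit{Step 5: the equation for the glued map.} Fix $p$ and drop it from the notation. Let $\xi:D\to\CC^n$ be continuous with $\|\xi\|_\infty<\epsilon_0$, and put $v=\Phi_u(\xi)$. Let $a=(a_1,\dots,a_N)$ with $|a_i|<\epsilon_0$.

Suppose that $\tau_i>0$, and put $x_i=u(z_i)$. On $B_i$ we use the coordinate $\zeta=(z-z_i)/r$ and the functions
$$\Gamma_i(z,\xi)=\Phi_{x_i}^{-1}\Phi_{u(z)}(\xi),\qquad f_i=\Phi_{x_i}^{-1}\circ v=\Gamma_i(z,\xi(z)).$$
We have $\Gamma_i=\xi+O(r)$ and $\partial_\xi\Gamma_i=\mathrm{id}+O(r)$. Here and below the constants do not depend on $\delta$, $p$, $i$, $\xi$ or $a$. Put
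$$s_i=\partial_{\bar\nu}\chi\cdot f_i^+(\tau_i/\nu),\qquad G_i=G(h_i;\xi(c_i),a_i,s_i),\qquad k_i=\Phi_{x_i}^{-1}\circ G_i.$$
For small $\delta$ these are defined, since $\tau_i\le Kr$, $|f_i|\le1$ and $s_i=O(r)$. If $\tau_i=0$, define $G_i$ by the same formula with $s_i=0$.

By construction $(f_i,k_i)$ satisfies the last two equations of (\ref{neckeq}). By (\ref{semilinear}), the first equation holds on every $B_i$ with $\tau_i>0$, and $v$ is holomorphic elsewhere, exactly when
\begin{equation}\label{true}
\partial_{\bar z}\xi+F(\cdot,\xi)=\mathcal S(\xi,a).
\end{equation}
Here $\mathcal S(\xi,a)$ vanishes outside those discs, and on $B_i$ it equals
$$\big(\partial_\xi\Gamma_i(z,\xi)\big)^{-1}\,r^{-1}\,\partial_{\bar\zeta}\chi\cdot k_i^+(\tau_i/\zeta).$$

Put $\mu(\zeta)=\partial_{\bar\zeta}\chi/(\pi\zeta)$. By Stokes' theorem $\int_\CC\mu=1$. Since $|k_i|\le1$ and $k_i'(0)=a_i$, we have $k_i^+(\nu)=a_i\nu+O(|\nu|^2)$ for $|\nu|\le1/4$. The discs $B_i$ are disjoint and $\tau_i^2/r\le K^2r$. Therefore
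\begin{equation}\label{estimate}
\Big\|\,\mathcal S(\xi,a)-\sum_i\frac{\pi\tau_i}{r}\,a_i\,\mu\Big(\frac{z-z_i}r\Big)\Big\|_\infty=O(r).
\end{equation}
The function inside the norm is holomorphic in $(\xi,a)$, for the supremum norms on both variables. By Cauchy's inequalities its derivative is also $O(r)$ on the set where $\|\xi\|_\infty$ and all $|a_i|$ are less than $\epsilon_0/2$. Note also that $\mathcal S$ is continuous in $p$, because its $i$-th term tends to zero with $\tau_i$.

\medskip
\textit{Step 6: solving the equation.} For $e\in E$ with $\|e\|_\infty\le1$ put
$$\varsigma_j(e)=\beta\psi_j\,(\alpha+e),\qquad a_i(e)=\frac{25m}{\pi K}\,\varsigma_{j(i)}(e)(z_i).$$
By (\ref{K}) we have $|a_i(e)|<\epsilon_0/2$. If $a_i(e)\neq0$ then $p\in V'_{j(i)}$, so $\tau_i=Kr$. The sum in (\ref{estimate}) therefore becomes
$$S(e)=\sum_i25m\,\varsigma_{j(i)}(e)(z_i)\,\mu\Big(\frac{z-z_i}r\Big).$$
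The $i$-th term has integral $m\delta^2\varsigma_{j(i)}(e)(z_i)$, and the lattice points of each colour have density $1/(m\delta^2)$. The functions $\varsigma_j(e)$ range over a compact subset of $C^0(D)$. Comparing Riemann sums with integrals, we see that
$$\Delta(e)=S(e)-\beta\psi\,(\alpha+e)$$
is bounded in $L^\infty$ and tends weakly to zero as $\delta\to0$, uniformly in $p$ and $e$.

The Cauchy transform $Tf(z)=\frac1\pi\int_Df(t)(z-t)^{-1}dA(t)$ satisfies $\partial_{\bar z}Tf=f$. It is bounded from $L^q(D)$ to $W^{1,q}(D)$, and so it is compact as an operator into $C^0(D)$. Hence $\|T\Delta(e)\|_\infty\to0$, uniformly in $p$ and $e$. The same holds for the derivative in $e$, since $\Delta$ is affine in $e$. Put
$$\xi_\delta(e)=\tilde\beta\,T\Delta(e).$$
This function vanishes near $\partial D$. For small $\delta$ we have $\tilde\beta=1$ on the support of $\Delta(e)$, so
$$\partial_{\bar z}\xi_\delta(e)=\Delta(e)+\partial_{\bar z}\tilde\beta\cdot T\Delta(e).$$

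Now substitute $\xi=\Theta(\eta)+\xi_\delta(e)$ and $a=a(e)$ in (\ref{true}). The boundary and base point conditions hold automatically. The equation becomes $\mathcal F(\eta,e)=\mathcal E(\eta,e)$, where
\begin{align*}
\mathcal E(\eta,e)={}&\big[\mathcal S(\xi,a(e))-S(e)\big]+\big[F(\cdot,\Theta(\eta))-F(\cdot,\Theta(\eta)+\xi_\delta(e))\big]\\
&-\partial_{\bar z}\tilde\beta\cdot T\Delta(e)+(\beta-1)\psi\,(\alpha+e).
\end{align*}
The first term tends to zero in $C^1$ by (\ref{estimate}) and the bound on its derivative. The second and third terms tend to zero in $C^1$ because $T\Delta$ does. The fourth is controlled by (\ref{beta}). So for small $\delta$ the $C^1$ norm of $\mathcal E_p$ on the $\epsilon$-ball is at most $\epsilon'$ for all $p$.

Lemma \ref{ift} gives a continuous family of solutions $(\eta_p,e_p)$. For $p\in Q$ all the $\psi_j$ and $t_j$ vanish. Then $\mathcal E_p=0$, and the solution is zero.

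\medskip
\textit{Step 7: the family $w$.} Put $\lambda_i(p)=r\rho\tau_i(p)$. Define $w_p$ on $C(c(p),\lambda(p))$ as follows. If $\tau_i>0$, glue $G_i$ to $v$ using (\ref{coords}). If $\tau_i=0$, attach $G_i$ at $c_i$. In the second case $c_i$ lies outside all the other discs $B_{i'}$, so the glued map takes the value $v(c_i)=G_i(0)$ there. The points $c_i$ are distinct because the paths $\ell_i$ are disjoint. The two descriptions agree when $\tau_i=0$ and $c_i=z_i$, so $w:P\to\cC_N$ is continuous.

By Lemma \ref{neck} each $w_p$ is holomorphic. Its spheres are very free by Lemma \ref{sphere}. Its main component is smooth by 2.1(b). It is regular by the argument that ended the proof of Proposition \ref{gluing}. Namely, $d(\mathcal F_p-\mathcal E_p)$ is onto, so we can add a term $t\vartheta$ supported away from the $B_i$, solve, glue and differentiate. Thus $w(P)\subset\cH_N$. On $\partial D$ we have $w_p=\exp_{u_p}\eta_p$, which is close to $u_p$ if $\epsilon$ is small.

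Finally we deform $w$ in $\cC_N$ in three stages.
\begin{enumerate}[1.]
\item Decrease all the $\tau_i$ linearly to $0$, keeping $v$ and the $G_i$ fixed. This is possible because $*_\tau$ is defined for arbitrary continuous pairs.
\item For $t$ going from $1$ to $0$, replace $\xi$ by $\xi^t=\Theta(t\eta)+t\xi_\delta$ and $G_i$ by $G(h_i;\xi^t(c_i),ta_i,ts_i)$. We arrive at $u_p$ with the curves $h_i(p)$ attached at the points $c_i(p)$.
\item Decrease the functions $t_j$ linearly to $0$ in the definition of $c_i$ and $h_i$. We arrive at $u\vee\mathbf g$.
\end{enumerate}
All three stages are constant over $Q$.$\blacksquare$

\subsection{The stable equivalence}

\begin{teor}[Relative Segal theorem]\label{main}
Let $X$ be a smooth projective rationally connected complex variety of dimension $n\geq1$, let $L\subset X$ be a closed smooth totally real submanifold of dimension $n$, and let $x_0\in L$. Then the inclusions
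$$\cH_\infty\longrightarrow\cC_\infty\longleftarrow\Omega^2(X,L)$$
are weak equivalences.
\end{teor}

\textbf{Proof:} The second map was treated in 3.3. For the first, we must deform every map of pairs $(D^k,S^{k-1})\to(\cC_\infty,\cH_\infty)$, $k\ge0$, into $\cH_\infty$. By compactness it is homotopic to a map $u$ into a single stage $(\cC,\cH)$ of the telescope. By Theorem \ref{approx} and smoothing, there is a tuple $\mathbf g$ such that $u\#\mathbf g$ is represented by a map into $\cH$.

Our sequence visits each component of $\cR_{x_0}$ infinitely often. So by Lemma \ref{stab} the image of $u$ in a sufficiently late stage is $(u\#\mathbf g)\#\mathbf g'$ for some tuple $\mathbf g'$. This class is again represented by a map into $\cH$.$\blacksquare$

\begin{cor}
We have $\pi_0\cH_\infty\cong\pi_2(X,L)$, and each component of $\cH_\infty$ has homotopy groups $\pi_k\cong\pi_{k+2}(X,L)$ for $k\geq1$. If $L$ is aspherical, each component is weakly equivalent to $\Omega^2_0X$. In particular it is $\Omega^2S^{2n+1}$ for every totally real $n$-torus in $\PP^n$.
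\end{cor}

\textbf{Proof:} Apply Theorem \ref{main} and the fibre sequence $\Omega^2X\to\Omega^2(X,L)\to\Omega L$.$\blacksquare$

\begin{cor}\label{loops}
Let $P$ be a finite complex. A map $\gamma:P\to\Omega L$ is a uniform limit of boundary values of maps $P\to\cH$ if and only if the composite $P\to\Omega L\to\Omega X$ is homotopic to the constant map at the constant loop. In particular every based loop in $L$ is a uniform limit of boundaries of regular holomorphic discs.
\end{cor}

\textbf{Proof:} The condition says that $\gamma$ lifts to $\cC$. It is necessary because sufficiently close families are homotopic. Conversely, apply Theorem \ref{approx} to a lift, with $Q=\emptyset$, and smooth the result for a short time. The last statement follows because $X$ is simply connected \cite[Cor. 4.18]{De01}.$\blacksquare$

\begin{cor}
Suppose that $X$ is defined over $\mathbb R$ and $x_0\in X(\mathbb R)$. Consider the space of based real morphisms $f:\PP^1\to X$ that are free, meaning that $H^1(f^*TX(-1))=0$. After stabilization by conjugate pairs of very free curves, it is weakly equivalent to the space of based conjugation-equivariant continuous maps $\PP^1(\CC)\to X(\CC)$.
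\end{cor}

\textbf{Proof:} Take $L=X(\mathbb R)$ and identify $D$ with a hemisphere. Reflection identifies $\cC$ with the space of equivariant maps, and holomorphic discs with real morphisms. The cokernel of $\bar\partial_u$ is a real form of $H^1(f^*TX(-1))$, so regular discs correspond to free morphisms.$\blacksquare$

Stabilization by spheres cannot be replaced by the requirement that the Maslov index be large. For $(X,L)=(\PP^1,S^1)$, the based discs of degree $d$ without poles are the Blaschke products normalized at $1$. They are regular, they have Maslov index $2d$, and they are all the holomorphic discs in their component of $\Omega^2(S^2,S^1)$. They form the $d$-th symmetric product of an open disc, which is contractible. That component, however, has fundamental group $\pi_3(S^2,S^1)\cong\mathbb Z$.

\end{document}
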